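\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
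\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\obs}{{\bf(Obs)}}

\title[Invariant measure in the thermodynamic limit]{Invariant Measure for Stochastic Schr\"odinger Equations in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a quantum spin system on $\Z^d$, with a finite range Hamiltonian, whose sites are continuously monitored by diffusive or counting detectors. Under an algebraic observability condition, and at every measurement strength, we prove an ergodic theorem for its quantum trajectories that is uniform in the volume. Whenever the mean state is locally close to a translation invariant stationary state, the law of the local conditional state is polynomially close to a limit that depends only on that stationary state. The local conditional state is then nearly a function of the nearby measurement record, and is nearly decoupled from all distant spins. It follows that the infinite system has a unique invariant measure if and only if its Lindbladian has a unique stationary state. For unital dynamics we deduce that the two usual order parameters of measurement-induced phase transitions are equal: the entropy density that survives from the maximally mixed state is the volume-law coefficient of the entanglement of pure trajectories.
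\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Place a copy of $\C^k$ at each site of $\Z^d$. For a finite set $\Lambda\subset\Z^d$, let $\cH_\Lambda=\bigotimes_{x\in\Lambda}\C^k$, let $\cA_\Lambda$ be the algebra of operators on $\cH_\Lambda$, and let $\cD_\Lambda$ be the set of density matrices. We write $\rho(A)=\tr(\rho A)$, and $\rho|_X$ for the reduced state on $X$. The elements of $\bigcup_\Lambda\cA_\Lambda$ are called local. The set of states of their norm completion is a compact metrizable space $\cS$. Distances in $\Z^d$ are taken in the supremum norm, and $B_\ell=\{x:|x|\le\ell\}$ for integer $\ell$.

We fix a translation invariant family of self-adjoint operators $h_Z\in\cA_Z$, vanishing when $\operatorname{diam}Z>r$ for some integer $r\ge1$. We also fix finitely many $k\times k$ matrices $(V_i)_{i\in I}$, whose copies at site $x$ are denoted by $V_{x,i}$. The mean evolution in $\Lambda$ is generated by the Lindblad operator
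\begin{equation}\label{eq:lindblad}
\Lin_\Lambda(\rho)=-\ii[H_\Lambda,\rho]+\sum_{x\in\Lambda}\sum_{i\in I}\big(V_{x,i}\rho V_{x,i}^*-\tfrac12\{V_{x,i}^*V_{x,i},\rho\}\big),\qquad H_\Lambda=\sum_{Z\subset\Lambda}h_Z.
\end{equation}
For local $A$, the operator $\Lin_\Lambda^*A$ does not depend on $\Lambda$ once $\Lambda$ is large, and we call it $\Lin^*A$. A state $\omega\in\cS$ is \emph{stationary} if $\omega(\Lin^*A)=0$ for all local $A$.

The channels are divided into diffusive, counting and unread ones, $I=I_b\cup I_p\cup I_u$. A detector of efficiency $\eta$ corresponds to a read channel $\sqrt\eta\,V$ and an unread channel $\sqrt{1-\eta}\,V$. Set $\cJ_{x,i}\rho=V_{x,i}\rho+\rho V_{x,i}^*$ for $i\in I_b$, and $\cJ_{x,i}\rho=V_{x,i}\rho V_{x,i}^*$ for $i\in I_p$. The \emph{quantum trajectory} in $\Lambda$ is the Markov process on $\cD_\Lambda$ that solves
\begin{equation}\label{eq:SME}
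\begin{aligned}
\dd\rho_t=\Lin_\Lambda(\rho_{t-})\,\dd t&+\sum_{x\in\Lambda,\,i\in I_b}\big(\cJ_{x,i}\rho_{t-}-\tr(\cJ_{x,i}\rho_{t-})\rho_{t-}\big)\big(\dd Y_{x,i}(t)-\tr(\cJ_{x,i}\rho_{t-})\,\dd t\big)\\
&+\sum_{x\in\Lambda,\,i\in I_p}\Big(\frac{\cJ_{x,i}\rho_{t-}}{\tr(\cJ_{x,i}\rho_{t-})}-\rho_{t-}\Big)\big(\dd Y_{x,i}(t)-\tr(\cJ_{x,i}\rho_{t-})\,\dd t\big).
\end{aligned}
\end{equation}
Here $Y_{x,i}$ is a Brownian motion with drift $\tr(\cJ_{x,i}\rho_{t-})$ if $i\in I_b$, and a counting process with that intensity if $i\in I_p$. These signals form the \emph{record}. The initial state may be random; we denote its law by $\nu$ and put $\bar\rho_t=\ee\rho_t=\e^{t\Lin_\Lambda}\bar\rho_0$. If $I_u=\emptyset$, pure states remain pure and \eqref{eq:SME} is a stochastic Schr\"odinger equation.

For a fixed finite system, the long time behavior of $(\rho_t)_t$ is well understood. Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP19,BFPP21} proved that there is a unique invariant measure, approached exponentially fast, if the mean evolution is ergodic and the trajectories purify in the sense of \cite{MK,BP}. In discrete time, invariant measures have since been classified without purification \cite{BPS}, imperfect detectors were treated in \cite{ABBP}, and purification was studied further in \cite{BAGG,GV}.

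These results give no control as $\Lambda$ grows, and there is a reason for this. Monitored many-body systems are expected to undergo a phase transition as the measurement strength varies \cite{LCF,SRN}. On the weakly monitored side, pure trajectories have extensive entanglement and purification takes a time exponential in the size of the system \cite{GH}. An argument based on purification cannot then tell whether the invariant measures have a thermodynamic limit, or whether a local observable forgets the initial state in a time independent of $\Lambda$.

In this article we answer both questions. We replace purification by observability, in the sense introduced for quantum filters by van Handel \cite{vH}. Let $\cO$ be the smallest real vector space of local operators that contains $\Id$ and is stable under $\Lin^*$ and under $\cJ_{x,i}^*$ for all $x\in\Z^d$ and $i\in I_b\cup I_p$.

\begin{description}
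\item[\obs] Every self-adjoint local operator belongs to $\cO$.
\end{description}

This is not a condition of strong measurement. It holds for any Hamiltonian if the three Pauli matrices of each qubit are monitored, however weakly. It also holds for the Ising model in a generic tilted field when only one of them is monitored (Section \ref{sec:ex}).

Given a stationary state $\omega$, we say that $(\Lambda,\nu,t)$ is \emph{$\ell$-equilibrated} if
\[
B_\ell\subset\Lambda,\qquad t\ge\ell,\qquad\text{and}\qquad\big\|(\bar\rho_s-\omega)|_{B_\ell}\big\|_1\le1/\ell\quad\text{for all }s\in[t-\ell,t].
\]
This condition involves only the linear evolution \eqref{eq:lindblad}, and it becomes weaker as $\ell$ decreases. Let $W_1$ denote the Wasserstein distance on $\cD_X$ associated with the trace norm $\|\cdot\|_1$. Our main theorem is the following.

\begin{thm}\label{thm:main}
Assume that {\obs} holds, and let $\omega$ be a translation invariant stationary state. There exist a translation invariant probability measure $\mu_\omega$ on $\cS$ with barycenter $\omega$ and, for each $\ell\ge1$, a $\cD_{B_\ell}$-valued function $\hat\rho^{\,\ell}$ of the record produced in $B_\ell$ during the last $\ell$ units of time, with the following property. For every finite $X$ there are $C,\alpha>0$ such that, whenever $X\subset B_\ell$ and $(\Lambda,\nu,t)$ is $\ell$-equilibrated,
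\begin{gather}
W_1\big(\Law(\rho_t|_X),\,\mu_\omega|_X\big)\le C\ell^{-\alpha},\label{eq:main1}\\
\ee\big\|\rho_t|_{X\cup(\Lambda\setminus B_\ell)}-\hat\rho^{\,\ell}|_X\otimes\rho_t|_{\Lambda\setminus B_\ell}\big\|_1\le C\ell^{-\alpha}.\label{eq:main2}
\end{gather}
The constants and the function $\hat\rho^{\,\ell}$ do not depend on $\Lambda$, $\nu$ or $t$.
\end{thm}

The state $\hat\rho^{\,\ell}$ is the output of a filter involving only the spins of $B_\ell$. Local conditional states can therefore be computed from the record, to a given accuracy, by solving an equation whose size does not depend on $\Lambda$. Inequality \eqref{eq:main2} also says that $X$ is nearly uncorrelated with all the distant spins taken together.

The trajectory can be defined on the whole lattice as a Markov process on $\cS$ (Section \ref{sec:infinite}). For this process the uniqueness question has a complete answer.

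\begin{thm}\label{thm:infinite}
Assume that {\obs} holds. The trajectory on $\Z^d$ has a unique invariant probability measure if and only if there is a unique stationary state. In general, if $\omega$ is stationary and translation invariant, then $\mu_\omega$ is the only invariant probability measure with barycenter $\omega$. Moreover \eqref{eq:main1} holds for $\Lambda=\Z^d$, and $\rho_t$ converges in law to $\mu_\omega$ if and only if $\bar\rho_t$ converges to $\omega$ in $\cS$.
\end{thm}

The measurement-induced transition is usually located in one of two ways: through the entanglement of pure trajectories \cite{LCF,SRN}, or through the entropy left in a trajectory started from the maximally mixed state \cite{GH}. Gullans and Huse \cite{GH} found numerically that the two transitions coincide in one-dimensional circuits, and a replica explanation is given in \cite{BCA}. We prove that the two entropy densities are equal. Suppose that the dynamics is unital, i.e.\ $\sum_i[V_i,V_i^*]=0$, as is the case for self-adjoint $V_i$. The tracial state is then stationary, and we denote by $\mu$ the associated measure. Let $\Ent(\rho)=-\tr\rho\log\rho$ and
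\[
\Sigma(X)=\int\Ent(\rho|_X)\,\dd\mu(\rho),\qquad s_*=\lim_{m\to\infty}\frac{\Sigma(B_m)}{|B_m|}=\inf_m\frac{\Sigma(B_m)}{|B_m|}.
\]
The limit exists by subadditivity and translation invariance.

\begin{thm}\label{thm:entropy}
Assume that {\obs} holds and that the dynamics is unital. Consider trajectories in $\Lambda=B_n$.
\begin{enumerate}[label=(\roman*)]
\item If $\rho_0$ is the maximally mixed state, then
\[
\lim_{t\to\infty}\liminf_{n\to\infty}\frac{\ee\Ent(\rho_t)}{|B_n|}=\lim_{t\to\infty}\limsup_{n\to\infty}\frac{\ee\Ent(\rho_t)}{|B_n|}=s_*.
\]
\item If $\rho_0$ has any law $\nu_n$ whose mean is maximally mixed, and $t_n\to\infty$, then
\[
\lim_{m\to\infty}\lim_{n\to\infty}\frac{\ee\Ent(\rho_{t_n}|_{B_m})}{|B_m|}=s_*.
\]
\item If $d=1$, $I_u=\emptyset$ and $s_*>0$, then $\Sigma(B_m)-s_*|B_m|\to\infty$ as $m\to\infty$.
\end{enumerate}
\end{thm}

In (ii), $\nu_n$ may be the uniform law on pure product states. It may also be the invariant measure of \cite{BFPP21} whenever the assumptions of that article hold in $B_n$. For $I_u=\emptyset$ the quantity in (ii) is then the volume-law coefficient of the entanglement entropy. Part (iii) shows that a volume law always comes with a divergent correction, as predicted in \cite{FVVY,LF}.

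Some limits of these statements should be noted. The exponent $\alpha$ depends on $X$ and we have not optimized it. Each channel acts on a single site. The order of the limits in Theorem \ref{thm:entropy} matters to our proof, so regions comparable in size to the whole system are not covered. We do not decide for which models $s_*$ is positive.

The closest earlier work that we know concerns classical filters. Rebeschini and van Handel \cite{RvH} showed that a filter on an infinite lattice may fail to inherit the ergodicity of its signal. They also proved, by an entropy argument, that this does not happen in translation invariant continuous-time models whose spins are observed in noise. From them we take the idea of revealing the record piece by piece and counting information per site. Related uses of the ratio of boundary to volume appear in \cite{EM} for classical estimation, and in the entanglement balance by which decoupling was predicted in \cite{FVVY}.

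Two further difficulties arise here. First, most observables are seen only indirectly, and their estimators must remain valid when an extensive part of the record is conditioned upon. Second, a quantum system has no hidden configuration on which to condition, and the different decompositions of a mixed state have no common refinement. We handle all of them at once by keeping the entire exterior of a space-time box as a quantum system. Its conditional state is a martingale whose quadratic variation obeys an area law. The resulting estimate depends only on the state inside the box, and so it can be carried from one system to another.

The model, its light cone and this martingale are presented in Section \ref{sec:model}. Theorem \ref{thm:main} is proved in Section \ref{sec:conv}, Theorem \ref{thm:infinite} in Section \ref{sec:infinite}, and Theorem \ref{thm:entropy} in Section \ref{sec:entropy}. Section \ref{sec:ex} contains examples. Throughout, constants $C$ and $O(\cdot)$ terms may depend on the model and on the observable $A$ or the set $X$ at hand. They never depend on $\Lambda$, $\nu$, times or length scales.

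\section{Construction of the model}\label{sec:model}

\subsection{Trajectories and their dilation}
Let $(\Omega,\pp)$ be the canonical space of independent processes $Y_{x,i}$, $x\in\Z^d$, $i\in I$. They are standard Brownian motions for $i\in I_b\cup I_u$ and Poisson processes of rate one for $i\in I_p$. Let $\theta^s$ be the time shift of their increments. We denote by $\cY_U^{s,t}$ the $\sigma$-algebra generated by the increments on $[s,t]$ of the \emph{read} signals $Y_{x,i}$, $x\in U$, $i\in I_b\cup I_p$. We denote by $\cK_U^t$ the space of $\pp$-square integrable functions of \emph{all} the $Y_{x,i}$, $x\in U$, $i\in I$, up to time $t$. By independence, $\cK_U^t=\bigotimes_{x\in U}\cK_{\{x\}}^t$.

Fix a finite $\Lambda$ and let $K_x=\frac12(\#I_p\,\Id-\sum_iV_{x,i}^*V_{x,i})$. Let $(S_t^s)_{t\ge s}$ be the solution, with $S_s^s=\Id$, of
\begin{equation}\label{eq:S}
\dd S_t^s=\Big[\Big(-\ii H_\Lambda+\sum_{x\in\Lambda}K_x\Big)\dd t+\sum_{x\in\Lambda,\,i\notin I_p}V_{x,i}\,\dd Y_{x,i}(t)+\sum_{x\in\Lambda,\,i\in I_p}(V_{x,i}-\Id)\,\dd Y_{x,i}(t)\Big]S_{t-}^s,
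\end{equation}
and put $S_t=S_t^0$. We recall the standard construction of trajectories from this equation \cite{BH,BG,BFPP21}. The $\pp$-expectation of $S_t^{s*}S_t^s$ is $\Id$. Hence the densities $\tr(S_t\rho_0S_t^*)$ with respect to $\nu\otimes\pp$ define a probability on $\cD_\Lambda\times\Omega$. \emph{The symbol $\ee$ always refers to this probability.} With $\cG_t=\sigma(\rho_0)\vee\cY_\Lambda^{0,t}$, the process
\[
\rho_t=\ee\Big(\frac{S_t\rho_0S_t^*}{\tr(S_t\rho_0S_t^*)}\,\Big|\,\cG_t\Big)
\]
solves \eqref{eq:SME}. Conditionally on $\cG_s$, the trajectory and the record after time $s$ are those of a system started from $\rho_s$.

Multiplication by $S_t^s$ is an isometry
\[
T_{s,t}:\cH_\Lambda\otimes\cK_\Lambda^s\to\cH_\Lambda\otimes\cK_\Lambda^t,\qquad T_{u,t}T_{s,u}=T_{s,t}.
\]
For a bounded operator $O$ on $\cH_\Lambda\otimes\cK_\Lambda^t$ we set $\Gamma_{s,t}(O)=T_{s,t}^*OT_{s,t}$, and $\Gamma_t(O)=\Gamma_{0,t}(O)\in\cA_\Lambda$. A superscript indicates the volume when necessary, and identity factors are omitted. Bounded functions on $\Omega$ are regarded as multiplication operators. If $A\in\cA_\Lambda$, and $G$, $G'$ are bounded and measurable for $\cY_\Lambda^{0,s}$ and $\cY_\Lambda^{0,t}$ respectively, then
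\begin{equation}\label{eq:Gamma}
\Gamma_t(A)=\e^{t\Lin_\Lambda^*}A,\qquad\ee\big(G\rho_s(A)\,|\,\rho_0\big)=\rho_0\big(\Gamma_s(GA)\big),\qquad\Gamma_{s+t}\big(G\,(G'\circ\theta^s)A\big)=\Gamma_s\big(G\,\Gamma_t(G'A)\big).
\end{equation}

We also purify the initial condition. The map $\rho\mapsto\sqrt\rho$ is a unit vector $\Psi_0$ of $\mathrm L^2(\nu)\otimes\cH_\Lambda\otimes\overline{\cH}_\Lambda$, and we put $\Psi_t=T_{0,t}\Psi_0$. By the definition of $\rho_t$, every bounded, $\cA_\Lambda$-valued, $\cG_t$-measurable $G$ satisfies
\begin{equation}\label{eq:Psi}
\langle\Psi_t,G\Psi_t\rangle=\ee\,\rho_t(G).
\end{equation}

\subsection{Light cone}
The same construction applies when only some of the terms $h_Z$ are kept. Let $H$ and $H'$ be two Hamiltonians obtained in this way, with associated maps $T,\Gamma$ and $T',\Gamma'$. Variation of constants in the linear equation \eqref{eq:S} gives
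\begin{equation}\label{eq:duhamelT}
T_{u,t}T'_{s,u}=T_{s,t}+\ii\int_s^uT_{v,t}(H-H')T'_{s,v}\,\dd v,\qquad s\le u\le t.
\end{equation}
Differentiating $(T_{u,t}T'_{s,u})^*O\,T_{u,t}T'_{s,u}$ weakly in $u$, we obtain
\begin{equation}\label{eq:duhamel}
\Gamma_{s,t}(O)-\Gamma'_{s,t}(O)=\ii\int_s^t\Gamma'_{s,u}\big([H-H',\Gamma_{u,t}(O)]\big)\,\dd u.
\end{equation}
Let $\partial D$ be the family of sets $Z$ with $h_Z\ne0$ that meet both $D$ and its complement. If the terms of $\partial D$ are removed, $T_{s,t}$ becomes the tensor product of an isometry for $D$ and an isometry for $\Lambda\setminus D$.

We say that $O$ is supported in $U$ if it acts only on $\cH_U\otimes\cK_U^t$. The next lemma is the Lieb--Robinson bound \cite{LR}. As in \cite{NRSS}, on-site terms do not affect it.

\begin{lem}\label{lem:LR}
There is $c>0$ such that the following holds for all $H,H'$ as above, all $O$ supported in $U$ and all integers $n\ge0$.
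\begin{enumerate}[label=(\roman*)]
\item If $\operatorname{diam}Z\le r$, $\operatorname{dist}(Z,U)\ge nr$ and $A\in\cA_Z$, then $\|[A,\Gamma_{s,t}(O)]\|\le2\|A\|\|O\|\,(c(t-s))^n/n!$.
\item If $H$ and $H'$ differ by $N$ terms, all at distance at least $nr$ from $U$, then
\[
\|\Gamma_{s,t}(O)-\Gamma'_{s,t}(O)\|\le N\|O\|\,(c(t-s))^{n+1}/(n+1)!.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $c>0$ with $c\ge2\sum_{Z'\cap Z\ne\emptyset}\|h_{Z'}\|$ for all $Z$ of diameter at most $r$. Let $f(Z,s)$ be the supremum of $\|[A,\Gamma_{s,t}(O)]\|$ over the unit ball of $\cA_Z$. Then $f\le2\|O\|$, which is (i) for $n=0$. Suppose that $Z\cap U=\emptyset$. If all the terms meeting $Z$ are removed from $H$, the evolved operator acts trivially on $\cH_Z$. So \eqref{eq:duhamel} gives
\[
f(Z,s)\le2\sum_{Z'\cap Z\ne\emptyset}\|h_{Z'}\|\int_s^tf(Z',u)\,\dd u.
\]
Since $\operatorname{dist}(Z',U)\ge\operatorname{dist}(Z,U)-r$, (i) follows by induction. Inserting (i) in \eqref{eq:duhamel} gives (ii).
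\end{proof}

\begin{cor}\label{cor:cone}
There is an integer $b\ge2$ such that, for $L\ge1$, $\Lambda\supset B_{bL}$, $0\le s\le t\le L$ and $O$ supported in $B_L$,
\begin{equation}\label{eq:cone}
\|\Gamma^\Lambda_{s,t}(O)-\Gamma^{B_{bL}}_{s,t}(O)\|\le C\e^{-L}\|O\|.
\end{equation}
If moreover $\omega$ is stationary, then
\begin{equation}\label{eq:stat}
\big\|\big(\e^{t\Lin_\Lambda}(\omega|_\Lambda)-\omega\big)|_{B_L}\big\|_1\le C\e^{-L}.
\end{equation}
\end{cor}

\begin{proof}
Take an integer $n_0\ge\max(2,\e^2c)$ and $b=1+r(n_0+1)$. The $O(L^{d-1})$ terms of $\partial B_{bL}$ are at distance at least $n_0Lr$ from $B_L$, and $(cL)^n/n!\le\e^{-n}$ for $n\ge n_0L$. Removing these terms and applying Lemma \ref{lem:LR}(ii) proves \eqref{eq:cone}. It is then enough to prove \eqref{eq:stat} for $\Lambda=B_{bL}$. For $A\in\cA_{B_L}$ and $A_t=\Gamma_t^{B_{bL}}(A)$, stationarity gives $\frac{\dd}{\dd t}\omega(A_t)=-\ii\sum_{Z\in\partial B_{bL}}\omega([h_Z,A_t])$. We conclude by Lemma \ref{lem:LR}(i).
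\end{proof}

\subsection{The exterior martingale}
For a vector $\Psi$ in a tensor product of two Hilbert spaces, with Schmidt decomposition $\sum_j\sqrt{\lambda_j}\,\phi_j\otimes\psi_j$, let $\|\Psi\|_\pi=\sum_j\sqrt{\lambda_j}$. This is the trace norm of $\Psi$ viewed as an operator. If $\|\Psi\|=1$, Jensen's inequality bounds the entropy of either marginal:
\begin{equation}\label{eq:renyi}
-\sum_j\lambda_j\log\lambda_j\le2\log\|\Psi\|_\pi.
\end{equation}
We use the following elementary form of the principle that entanglement is created only at boundaries.

\begin{lem}\label{lem:area}
Let $D\subset\Lambda$. Split the tensor factors in two groups, with $\cH_D$ and $\cK_D^t$ in the first, $\cH_{\Lambda\setminus D}$ and $\cK^t_{\Lambda\setminus D}$ in the second, and the purifying factors distributed in any fixed way. Then $\|\Psi_t\|_\pi\le\e^{Ct|\partial D|}\|\Psi_0\|_\pi$.
\end{lem}

\begin{proof}
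Let $H'$ be $H=H_\Lambda$ without the terms of $\partial D$. The maps $T'_{s,u}$ are tensor products of isometries, so they preserve $\|\cdot\|_\pi$. Each $h_Z$ is a sum of a bounded number of product operators of bounded norm, so $H-H'$ has norm at most $C|\partial D|$ for $\|\cdot\|_\pi$. Iterating \eqref{eq:duhamelT} expands $T_{0,t}\Psi_0$ in a Dyson series around $T'$. Its $n$-th term has $\pi$-norm at most $\|\Psi_0\|_\pi(Ct|\partial D|)^n/n!$.
\end{proof}

Now let $B_L\subset\Lambda$ with $L\ge1$, and consider the space-time box $B_L\times[0,L]$. Its \emph{interior} is the Hilbert space
\[
\cI=\cH_{B_L}\otimes\cK_{B_L}^L.
\]
Its \emph{exterior} $\cE$ is the product of all the other factors, so that $\Psi_L\in\cI\otimes\cE$. The exterior contains the initial condition, the spins outside $B_L$, and everything emitted by these spins.

Regard $\Psi_L$ as a vector-valued function of the record in the box. Normalizing its value and taking the marginal on $\cE$, we get a $\cY_{B_L}^{0,L}$-measurable density operator $\vartheta$. For every bounded, weakly $\cY_{B_L}^{0,L}$-measurable function $O$ with values in the operators on $\cE$,
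\begin{equation}\label{eq:vartheta}
\langle\Psi_L,O\Psi_L\rangle=\ee\tr(O\vartheta).
\end{equation}
The box has volume of order $L^{d+1}$, but the total information it produces about its exterior is of order $L^d$.

\begin{prop}\label{prop:mart}
Let $\cF_0\subset\dots\subset\cF_J\subset\cY_{B_L}^{0,L}$ be $\sigma$-algebras, and let $\vartheta_j=\ee(\vartheta|\cF_j)$. Then
\[
\sum_{j=1}^J\ee\|\vartheta_j-\vartheta_{j-1}\|_1^2\le CL^d.
\]
\end{prop}

\begin{proof}
The vector $\Psi_0$ has Schmidt rank at most $k^{|B_L|}$, so $\|\Psi_0\|_\pi\le k^{|B_L|/2}$. The marginal of $\Psi_L$ on $\cE$ is $\ee\vartheta$, and Lemma \ref{lem:area} with \eqref{eq:renyi} gives $\Ent(\ee\vartheta)\le CL^d$. By concavity, $\ee\Ent(\vartheta_j)\le CL^d$ for all $j$. The martingale property gives $-\ee\tr(\vartheta_j\log\vartheta_{j-1})=\ee\Ent(\vartheta_{j-1})<\infty$. The quantum Pinsker inequality \cite{OP} therefore yields
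\[
\tfrac12\,\ee\|\vartheta_j-\vartheta_{j-1}\|_1^2\le\ee\tr\vartheta_j(\log\vartheta_j-\log\vartheta_{j-1})=\ee\Ent(\vartheta_{j-1})-\ee\Ent(\vartheta_j).
\]
The sum over $j$ telescopes.
\end{proof}

\section{Convergence in Wasserstein distance, uniformly in the volume}\label{sec:conv}

We first show that each element of $\cO$ can be estimated, with small bias, from a short piece of the nearby record. The estimator is very noisy, but its size is polynomial in the inverse of the duration.

\begin{lem}\label{lem:est}
For $A\in\cO$ there are integers $p,\kappa\ge0$ with $A\in\cA_{B_p}$, and real $\cY_{B_p}^{0,\delta}$-measurable functions $F_\delta$, $0<\delta\le1$, such that
\[
\|F_\delta\|_\infty\le C\delta^{-\kappa}\qquad\text{and}\qquad\|\Gamma^\Lambda_\delta(F_\delta)-A\|\le C\delta\quad\text{for all }\Lambda\supset B_p.
\]
\end{lem}

\begin{proof}
The self-adjoint local operators with this property form a real vector space that contains $\Id$. We show that if it contains $A$, then it contains $\Lin^*A$ and $\cJ_{x,i}^*A$. Put $\varepsilon=\delta/2$. We use \eqref{eq:Gamma}, the contractivity of $\e^{t\Lin_\Lambda^*}$, and the fact that $\Lin_\Lambda^*A'$ and $(\Lin_\Lambda^*)^2A'$ are bounded uniformly in $\Lambda$ for each local $A'$.

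For $\Lin^*A$, replace $p$ by $p+r$, so that $\Lin_\Lambda^*A=\Lin^*A$. Take $F=(F_{\varepsilon^2}\circ\theta^\varepsilon-F_{\varepsilon^2})/\varepsilon$. Then $\|F\|_\infty\le C\delta^{-2\kappa-1}$ and
\[
\Gamma_\delta(F)=\varepsilon^{-1}\big(\e^{\varepsilon\Lin_\Lambda^*}-\mathrm{id}\big)\big(A+O(\varepsilon^2)\big)=\Lin^*A+O(\varepsilon).
\]

For $\cJ_{x,i}^*A$, replace $p$ by $\max(p,|x|)$. Let $\xi=Y_{x,i}(\varepsilon)$ and $\tilde\xi=\max(-1,\min(\xi,1))$. Take $F=\varepsilon^{-1}\tilde\xi\,(F_\varepsilon\circ\theta^\varepsilon)$, so that $\|F\|_\infty\le C\delta^{-\kappa-1}$. We have $|\xi-\tilde\xi|\le\xi^4$ if $i\in I_b$, and $|\xi-\tilde\xi|\le\xi(\xi-1)$ if $i\in I_p$. Drifts and intensities are bounded, so $\ee|\xi-\tilde\xi|\le C\varepsilon^2$ for every initial state. Moreover, It\^o's formula for $Y_{x,i}(t)S_t\rho_0S_t^*$ gives, for $A'\in\cA_\Lambda$,
\[
\ee\big(\xi\rho_\varepsilon(A')\,|\,\rho_0\big)=\int_0^\varepsilon\rho_0\big(\e^{s\Lin_\Lambda^*}\cJ_{x,i}^*\,\e^{(\varepsilon-s)\Lin_\Lambda^*}A'\big)\,\dd s.
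\]
With $A'=\Gamma_\varepsilon(F_\varepsilon)=A+O(\varepsilon)$ we obtain $\Gamma_\delta(F)=\varepsilon^{-1}\Gamma_\varepsilon(\tilde\xi A')=\cJ_{x,i}^*A+O(\varepsilon)$.
\end{proof}

Until the proof of Theorem \ref{thm:main} we fix $A\in\cO$, together with $p$, $\kappa$ and $F_\delta$. The estimator keeps a small bias when the distant record of the same time interval is revealed.

\begin{lem}\label{lem:cond}
There is an integer $R\ge p$ such that, for all $\Lambda\supset B_p$, all $\nu$ and $t$, and every $\sigma$-algebra $\cF\subset\cG_t\vee\cY_{\Lambda\setminus B_R}^{t,t+\delta}$,
\[
\ee\big|\ee\big(F_\delta\circ\theta^t-\rho_{t+\delta}(A)\,\big|\,\cF\big)\big|\le C\delta.
\]
\end{lem}

\begin{proof}
Let $a=(\kappa+1)r$ and $R=p+2a$. By duality, the Markov property and \eqref{eq:Gamma}, it suffices to prove $\|\Gamma_\delta(G(F_\delta-A))\|\le C\delta$ for all $\cY_{\Lambda\setminus B_R}^{0,\delta}$-measurable $G$ with $|G|\le1$. The operator $G(F_\delta-A)$ has norm $O(\delta^{-\kappa})$ and is supported in $B_p\cup(\Lambda\setminus B_R)$. The terms of $\partial B_{p+a}$ are bounded in number, and lie at distance at least $\kappa r$ from that set. With $D=\Lambda\cap B_{p+a}$, Lemma \ref{lem:LR}(ii) gives
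\[
\Gamma_\delta\big(G(F_\delta-A)\big)=\Gamma_\delta^{D}(F_\delta-A)\otimes\Gamma_\delta^{\Lambda\setminus D}(G)+O(\delta^{\kappa+1}\delta^{-\kappa}).
\]
Finally, both $\Gamma_\delta^D(F_\delta)$ and $\Gamma_\delta^D(A)$ equal $A+O(\delta)$.
\end{proof}

Next we measure how well a function of the record in the box can be predicted by an observer who holds the entire exterior and knows the record in the box up to time $u\le L$. For a separable Hilbert space $\cE$, a unit vector $\Psi\in\cI\otimes\cE$ and a bounded $\cY_{B_L}^{0,L}$-measurable function $G$, let
\[
\Delta_u(\Psi,G)=\sup_O|\langle\Psi,GO\Psi\rangle|,
\]
where $O$ runs over the weakly $\cY_{B_L}^{0,u}$-measurable functions with values in the contractions of $\cE$. Despite its definition, this quantity is determined by the interior.

\begin{lem}\label{lem:uhlmann}
If $\Psi\in\cI\otimes\cE$ and $\Psi'\in\cI\otimes\cE'$ are unit vectors with marginals $\chi$ and $\chi'$ on $\cI$, then
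\[
|\Delta_u(\Psi,G)-\Delta_u(\Psi',G)|\le2\|G\|_\infty\|\chi-\chi'\|_1^{1/2}.
\]
\end{lem}

\begin{proof}
View $\sqrt\chi$ as a vector of $\cI\otimes\overline\cI$. By the Schmidt decomposition there is a partial isometry $U:\overline\cI\to\cE$ with $\Psi=U\sqrt\chi$ and $\sqrt\chi=U^*\Psi$. The substitutions $O\mapsto U^*OU$ and $O\mapsto UOU^*$ show that $\Delta_u(\Psi,G)=\Delta_u(\sqrt\chi,G)$, and likewise for $\Psi'$. The difference is thus at most $2\|G\|_\infty\|\sqrt\chi-\sqrt{\chi'}\|_2$. We conclude by the Powers--St\o rmer inequality $\|\sqrt\chi-\sqrt{\chi'}\|_2^2\le\|\chi-\chi'\|_1$, see \cite{PS}.
\end{proof}

From now on $L\ge\max(2p,1)$ is an integer, and we set
\begin{equation}\label{eq:delta}
\delta=1/\lceil L^{1/(2\kappa+1)}\rceil,\qquad\alpha=1/(4\kappa+2),\qquad\text{so that}\qquad\delta^{1/2}+\delta^{-\kappa}L^{-1/2}\le CL^{-\alpha}.
\end{equation}
We write $A_x$ for the translate of $A$ by $x$, and $F_{x,u}$ for the translate of $F_\delta$ by $x$ in space and by $u$ in time. The next proposition finds a point of the box at which the exterior is almost useless for prediction.

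\begin{prop}\label{prop:good}
For every $\Lambda\supset B_L$ and every $\nu$, there exist $x\in B_{L-p}$, $u\in[0,L-\delta]$ and a real $\cY_{B_L}^{0,u}$-measurable function $m$ with $|m|\le\|A\|$, such that
\[
\Delta_u(\Psi_L,F_{x,u}-m)\le CL^{-\alpha}.
\]
\end{prop}

\begin{proof}
Let $m_{x,n}=\ee(\rho_{n\delta}(A_x)\,|\,\cY_{B_L}^{0,n\delta})$. We bound the average of $\Delta_{n\delta}(\Psi_L,F_{x,n\delta}-m_{x,n})$ over $x\in B_{L-p}$ and integers $0\le n<L/\delta$. There are at least $L^{d+1}/\delta$ such pairs.

\emph{Regularity in time.} By the Markov property and $\|\e^{\delta\Lin_\Lambda^*}A_x-A_x\|\le C\delta$, we have $|\ee(m_{x,n+1}|\cY_{B_L}^{0,n\delta})-m_{x,n}|\le C\delta$. Hence $\ee(m_{x,n+1}-m_{x,n})^2\le\ee m_{x,n+1}^2-\ee m_{x,n}^2+C\delta$. Summing over $n$ gives, for each $x$,
\begin{equation}\label{eq:reg}
\sum_n\ee(m_{x,n+1}-m_{x,n})^2\le CL.
\end{equation}

\emph{Revealing the record.} Let $q=R+p+1$. Split $B_{L-p}$ into its classes modulo $q\Z^d$, and order each class. Define
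\[
\cF^-_{x,n}=\cY_{B_L}^{0,n\delta}\vee\bigvee_{y<x}\cY_{y+B_p}^{n\delta,(n+1)\delta},\qquad\cF^+_{x,n}=\cF^-_{x,n}\vee\cY_{x+B_p}^{n\delta,(n+1)\delta},
\]
where $y$ runs over the predecessors of $x$ in its class. For a fixed class these $\sigma$-algebras increase with $(n,x)$ in lexicographic order. Let $\vartheta^\pm_{x,n}=\ee(\vartheta|\cF^\pm_{x,n})$. Proposition \ref{prop:mart}, applied to each of the at most $q^d$ classes, gives
\begin{equation}\label{eq:qv}
\sum_{x,n}\ee\|\vartheta^+_{x,n}-\vartheta^-_{x,n}\|_1^2\le CL^d.
\end{equation}

\emph{One pair $(x,n)$.} Write $F=F_{x,n\delta}$ and $F^-=\ee(F|\cF^-_{x,n})$. Let $O$ be as in the definition of $\Delta_{n\delta}$. It is $\cF^-_{x,n}$-measurable, while $F$ is $\cF^+_{x,n}$-measurable. By \eqref{eq:vartheta},
\[
\langle\Psi_L,(F-m_{x,n})O\Psi_L\rangle=\ee\big(F\tr O(\vartheta^+_{x,n}-\vartheta^-_{x,n})\big)+\ee\big((F^--m_{x,n})\tr O\vartheta\big).
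\]
The sets $y+B_p$ with $y<x$ lie outside $x+B_R$, so Lemma \ref{lem:cond} applies to $\cF^-_{x,n}$. It shows that $F^-$ is within $C\delta$, in $\mathrm L^1$, of
\[
\ee\big(\rho_{(n+1)\delta}(A_x)\,|\,\cF^-_{x,n}\big)=\ee(m_{x,n+1}|\cF^-_{x,n}).
\]
Since $m_{x,n}$ is $\cF^-_{x,n}$-measurable, we obtain
\[
\Delta_{n\delta}(\Psi_L,F-m_{x,n})\le C\delta^{-\kappa}\,\ee\|\vartheta^+_{x,n}-\vartheta^-_{x,n}\|_1+\ee|m_{x,n+1}-m_{x,n}|+C\delta.
\]
By \eqref{eq:reg}, \eqref{eq:qv} and the Cauchy--Schwarz inequality, the average of the right hand side is at most $C\delta^{-\kappa}(\delta/L)^{1/2}+C\delta^{1/2}$. This is $O(L^{-\alpha})$ by \eqref{eq:delta}, and some pair does at least as well as the average.
\end{proof}

We have no control over the position of this point. We therefore find it once, in a reference system, and then place the box so that the point falls where it is needed.

\begin{prop}\label{prop:transfer}
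Let $\omega$ be translation invariant. There is a function $m_L$ of the record produced in $B_{2L}$ during the last $L$ units of time, with $|m_L|\le\|A\|$, such that the following holds. If
\begin{equation}\label{eq:hyp}
B_{2bL}\subset\Lambda'\subset\Lambda,\qquad t\ge L,\qquad\|(\bar\rho_s-\omega)|_{B_{2bL}}\|_1\le1/L\quad\text{for }s\in[t-L,t],
\end{equation}
then $\ee\big\|\tr_{\Lambda'}\big(\rho_t(A-m_L)\big)\big\|_1\le CL^{-\alpha}$, where $\tr_{\Lambda'}$ is the partial trace over $\cH_{\Lambda'}$.
\end{prop}

\begin{proof}
The reference system has volume $B_{bL}$ and initial state $\omega|_{B_{bL}}$. Let $\Psi^{\mathrm{ref}}$ be its vector at time $L$, and let $x,u,m$ be given by Proposition \ref{prop:good}. We define $m_L$ by translating $m$ so that $(x,u)$ is sent to $(0,t)$.

Given a system satisfying \eqref{eq:hyp}, translate it by $x$. Using the Markov property, take $t-u$ as the new origin of time, with the law of $\rho_{t-u}$ as the new $\nu$. In the new coordinates $B_{bL}\subset\Lambda'$, and $\|(\bar\rho_0-\omega)|_{B_{bL}}\|_1\le1/L$ by translation invariance of $\omega$. We have to estimate the self-adjoint random matrix $M=\tr_{\Lambda'}(\rho_u(A_x-m))$.

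Freeze the spins outside $\Lambda'$ at time $u$, that is, consider
\[
\Psi'=T^{\Lambda'}_{u,L}\,T^\Lambda_{0,u}\Psi_0\in\cI\otimes\cE',
\]
where $\cE'$ gathers all the factors other than $\cI$. For a contraction $Q$ on $\cI$, repeated use of \eqref{eq:cone} gives
\[
\langle\Psi',Q\Psi'\rangle=\bar\rho_0\big(\Gamma^\Lambda_{0,u}\Gamma^{\Lambda'}_{u,L}(Q)\big)=\bar\rho_0\big(\Gamma_L^{\Lambda}(Q)\big)+O(\e^{-L})=\omega\big(\Gamma_L^{B_{bL}}(Q)\big)+O(1/L).
\]
So the marginals of $\Psi'$ and $\Psi^{\mathrm{ref}}$ on $\cI$ differ by $O(1/L)$ in trace norm. Lemma \ref{lem:uhlmann} and \eqref{eq:delta} imply
\[
\Delta_u(\Psi',F_{x,u}-m)\le CL^{-\alpha}+C\delta^{-\kappa}L^{-1/2}\le CL^{-\alpha}.
\]

Now take $O=\operatorname{sign}M$. It is a contraction of $\cH_{\Lambda\setminus\Lambda'}$ that depends on $\rho_0$ and on the record up to time $u$. For a fixed record in $B_L$, its dependence on $\rho_0$ and on the record outside $B_L$ makes it a contraction of $\cE'$. It is thus admissible in the definition of $\Delta_u$. It also commutes with $T^{\Lambda'}_{u,L}$. By \eqref{eq:Psi} and Lemma \ref{lem:est},
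\[
\langle\Psi',(F_{x,u}-m)O\Psi'\rangle=\ee\,\rho_u\big((\Gamma_\delta^{\Lambda'}(F_{x,0})-m)\,O\big)\ge\ee\,\rho_u\big((A_x-m)\,O\big)-C\delta=\ee\|M\|_1-C\delta.
\]
The last two displays prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L=\lfloor\ell/(2b^2)\rfloor$. The \emph{auxiliary system} has volume $B_\ell$ and initial state $\omega|_{B_\ell}$. In this system, define
\[
\hat\rho^{\,\ell}=\ee\big(\rho_L\,|\,\cY_{B_{2L}}^{0,L}\big).
\]
This is the solution at time $L$ of \eqref{eq:SME} in $B_\ell$ when only the detectors in $B_{2L}$ are read. We fix a $\cD_{B_\ell}$-valued version of this function. In any other system we evaluate it on the record in $B_{2L}\times[t-L,t]$. The left hand sides of \eqref{eq:main1} and \eqref{eq:main2} are at most $2$, so we may assume that $\ell$ is large.

Let $(\Lambda,\nu,t)$ be $\ell$-equilibrated. It satisfies \eqref{eq:hyp} with $\Lambda'=B_\ell$. The auxiliary system satisfies \eqref{eq:hyp} at time $L$, also with $\Lambda'=B_\ell$, by \eqref{eq:stat} at scale $2bL$. By \eqref{eq:cone} at scale $2L$, the laws of the record in the window $B_{2L}\times[t-L,t]$ of the first system and in the window $B_{2L}\times[0,L]$ of the second differ by $O(1/L)$ in total variation.

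Let $A$ belong to a self-adjoint Hilbert--Schmidt orthonormal basis of $\cA_X$. By \obs, Proposition \ref{prop:transfer} applies to $A$; from now on $\alpha$ is the smallest of the exponents of these basis elements. In the auxiliary system we get $\ee|\rho_L(A)-m_L|\le CL^{-\alpha}$, and by conditioning $\ee|\hat\rho^{\,\ell}(A)-m_L|\le CL^{-\alpha}$. The latter quantity involves only the record in the window, so the same bound holds for $(\Lambda,\nu,t)$. Proposition \ref{prop:transfer} for that system then gives
\[
\ee\big\|\tr_{B_\ell}\big(\rho_t(A-\hat\rho^{\,\ell}(A))\big)\big\|_1\le C\ell^{-\alpha}.
\]
The operator in \eqref{eq:main2} is the sum over the basis of $A\otimes\tr_{B_\ell}\big(\rho_t(A-\hat\rho^{\,\ell}(A))\big)$. This proves \eqref{eq:main2}.

Let $\lambda_\ell$ be the law of $\hat\rho^{\,\ell}|_X$ in the auxiliary system. By \eqref{eq:main2} and the total variation bound,
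\begin{equation}\label{eq:lambda}
W_1\big(\Law(\rho_t|_X),\lambda_\ell\big)\le C\ell^{-\alpha}\qquad\text{for every $\ell$-equilibrated }(\Lambda,\nu,t).
\end{equation}
Consider the system in $B_{bn}$ started from $\omega|_{B_{bn}}$, at time $n$. For large $n$ it is $n$-equilibrated by \eqref{eq:stat}, hence $\ell$-equilibrated for all $\ell\le n$. By \eqref{eq:lambda}, the laws of $\rho_n|_X$ in these systems form a Cauchy sequence, whose limit is within $C\ell^{-\alpha}$ of $\lambda_\ell$. These limits are consistent as $X$ varies. They define a probability measure $\mu_\omega$ on $\cS$ with barycenter $\omega$, and \eqref{eq:main1} follows from \eqref{eq:lambda}. Finally, the translate by $x$ of an $n$-equilibrated system is $(n-|x|)$-equilibrated, so $\mu_\omega$ is translation invariant.
\end{proof}

\section{Set of invariant measures in infinite volume}\label{sec:infinite}

We first define the trajectory on $\Z^d$. Call $G$ a cylinder function on $[0,t]$ if it is bounded and $\cY_U^{0,t}$-measurable for some finite $U$. For such $G$ and local $A$, \eqref{eq:cone} shows that $\Gamma_t^\Lambda(GA)$ converges in norm as $\Lambda\uparrow\Z^d$, uniformly over $|G|\le1$ for fixed $U$ and $A$. In this section $\Gamma_t(GA)$ denotes the limit, extended by continuity to quasi-local $A$. The last identity in \eqref{eq:Gamma} passes to the limit.

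Let $\varphi\in\cS$. For each $U$ and $t$, the functional $G\mapsto\varphi(\Gamma_t(G))$ is a total variation limit of probability measures. By Kolmogorov's theorem these define a law $\pp^\varphi$ for the entire record. The functional $G\mapsto\varphi(\Gamma_t(GA))$ is dominated by $\|A\|\,\pp^\varphi$ and is positive for $A\ge0$. So there is a $\cY_{\Z^d}^{0,t}$-measurable random state $\rho_t$ such that
\[
\ee^\varphi\big(G\rho_t(A)\big)=\varphi\big(\Gamma_t(GA)\big).
\]
Constructing it as a martingale limit along finite partitions makes it jointly measurable in $\varphi$ and the record. For cylinder functions $G$ on $[0,s]$ and $G'$ on $[0,t]$, \eqref{eq:Gamma} gives
\begin{equation}\label{eq:markov}
\ee^\varphi\big(G\,(G'\circ\theta^s)\,\rho_{s+t}(A)\big)=\ee^\varphi\big(G\,\rho_s(\Gamma_t(G'A))\big).
\end{equation}
This says that, given the past at time $s$, the future record has law $\pp^{\rho_s}$ and $\rho_{s+t}$ is the corresponding state at time $t$. Thus $(\rho_t)_t$ is a Markov process on $\cS$. We do not claim that it is Feller, and the proof below does not use that property.

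\begin{prop}\label{prop:exist}
A state is stationary if and only if it is the barycenter of an invariant probability measure.
\end{prop}

\begin{proof}
The barycenter $\omega$ of an invariant measure satisfies $\omega(\Gamma_t(A))=\omega(A)$. Since $\Gamma_t(A)=A+t\Lin^*A+O(t^2)$ for local $A$, it is stationary.

For the converse we condition on the infinite past, as Kunita did for classical filters \cite{Ku}. If $\omega$ is stationary, then $\omega(\Gamma_t(A))=\omega(A)$ by \eqref{eq:stat}. So $\pp^\omega$ has stationary increments and extends to a record indexed by $\R$. Let $\rho_s^{(n)}$ be the state at time $s$ of the trajectory started from $\omega$ at time $-n$. By \eqref{eq:Gamma} and the invariance of $\omega$, the sequence $(\rho_s^{(n)}(A))_n$ is a bounded martingale for the $\sigma$-algebras $\cY_{\Z^d}^{-n,s}$. Hence $\rho_s^{(n)}$ converges almost surely to a random state $\rho_s^{(\infty)}$, with mean $\omega$, whose law does not depend on $s$. Identity \eqref{eq:markov} passes to the limit. It shows that $(\rho_s^{(\infty)})_s$ has the transition probabilities of the trajectory, so this law is invariant.
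\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $\omega$ be stationary and translation invariant, and let $(\Z^d,\nu,t)$ be $(\ell+1)$-equilibrated. By \eqref{eq:cone}, $(B_n,\nu|_{B_n},t)$ is $\ell$-equilibrated for large $n$. Let $A\in\cA_X$, and let $G$, with $|G|\le1$, depend on the restriction of $\rho_0$ to a finite set and on the record in a finite set up to time $t$. Then $\ee\big(G(\rho_t(A)-\hat\rho^{\,\ell}(A))\big)$ is the limit of the same quantity in $B_n$, and so is bounded by $C\|A\|\ell^{-\alpha}$ by \eqref{eq:main2}. Taking the supremum over $G$ gives $\ee\|(\rho_t-\hat\rho^{\,\ell})|_X\|_1\le C\ell^{-\alpha}$. The law of $\hat\rho^{\,\ell}$ is the total variation limit of its laws in $B_n$. Hence \eqref{eq:main1} holds for $\Lambda=\Z^d$, with a larger $C$.

If $\bar\rho_t\to\omega$, then for every $\ell$ the system is $\ell$-equilibrated at all large times, so $\rho_t$ converges in law to $\mu_\omega$. The converse follows by taking barycenters. In particular, an invariant measure with barycenter $\omega$ must equal $\mu_\omega$, and one exists by Proposition \ref{prop:exist}.

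If there is only one stationary state, it is translation invariant and is the barycenter of every invariant measure, so the invariant measure is unique. If there are several, Proposition \ref{prop:exist} provides several invariant measures. At least one stationary state always exists, by compactness of $\cS$.
\end{proof}

\section{Purification and entanglement have the same entropy density}\label{sec:entropy}

In this section the dynamics is unital and $\omega$ is the tracial state. If $\bar\rho_0$ is maximally mixed, then so is $\bar\rho_t$. The system is then $\ell$-equilibrated as soon as $B_\ell\subset\Lambda$ and $t\ge\ell$. We write
\[
I_\rho(X:X')=\Ent(\rho|_X)+\Ent(\rho|_{X'})-\Ent(\rho|_{X\cup X'})
\]
for the mutual information of disjoint sets. The standard entropy inequalities used below can be found in \cite{OP}.

\begin{lem}\label{lem:mixed}
Let $\rho_0$ be the maximally mixed state of $\Lambda$, and let $D\subset\Lambda$. Then $t\mapsto\ee\Ent(\rho_t|_D)$ is nonincreasing, and $\ee I_{\rho_t}(D:\Lambda\setminus D)\le Ct|\partial D|$.
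\end{lem}

\begin{proof}
Since $\bar\rho_u=\rho_0$, \eqref{eq:Gamma} shows that $\ee(\rho_{u+t}|\cY_\Lambda^{u,u+t})$ has the law of $\rho_t$. The first claim follows by concavity of the entropy.

For the second claim, attach $\overline\cH_D$ to $D$ and $\overline\cH_{\Lambda\setminus D}$ to its complement. Then $\Psi_0$ is a product vector, and $\|\Psi_t\|_\pi\le\e^{Ct|\partial D|}$ by Lemma \ref{lem:area}. Write $\Psi_t=\sum_j\sqrt{\lambda_j}\,\phi_j\otimes\psi_j$, and regard it as a function of the record $y=(y',y'')$ inside and outside $D$. We have $\|\Psi_t(y)\|_\pi\le\sum_j\sqrt{\lambda_j}\,\|\phi_j(y')\|\|\psi_j(y'')\|$. Since $y'$ and $y''$ are independent under $\pp$, Minkowski's inequality gives
\[
\ee\,\frac{\|\Psi_t(y)\|_\pi^2}{\|\Psi_t(y)\|^2}=\int\|\Psi_t(y)\|_\pi^2\,\dd\pp(y)\le\|\Psi_t\|_\pi^2.
\]
The state $\rho_t$ is the marginal on $\cH_\Lambda$ of $\Psi_t(y)/\|\Psi_t(y)\|$. By monotonicity of the mutual information and \eqref{eq:renyi}, $I_{\rho_t}(D:\Lambda\setminus D)\le4\log(\|\Psi_t(y)\|_\pi/\|\Psi_t(y)\|)$. Jensen's inequality concludes the proof.
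\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
The entropy is continuous on $\cD_{B_m}$. By \eqref{eq:main1}, the inner limit in (ii) is $\Sigma(B_m)/|B_m|$. This proves (ii).

To prove (i), fix $m$ and pack $B_n$ with disjoint translates $D_j$ of $B_m$, leaving $o(|B_n|)$ sites uncovered as $n\to\infty$. Call $D_j$ $\ell$-deep if the translate of $B_\ell$ with the same center lies in $B_n$. For fixed $\ell$, the proportion of $\ell$-deep tiles tends to one. By \eqref{eq:main1} and translation invariance, there are numbers $\varepsilon_m(\ell)$, tending to $0$ as $\ell\to\infty$, such that
\begin{equation}\label{eq:tile}
|\ee\Ent(\rho_t|_{D_j})-\Sigma(B_m)|\le\varepsilon_m(\ell)\qquad\text{for $\ell$-deep $D_j$ and $t\ge\ell$}.
\end{equation}
Subadditivity gives $\limsup_t\limsup_n\ee\Ent(\rho_t)/|B_n|\le\Sigma(B_m)/|B_m|$. Letting $m\to\infty$ yields the upper bound in (i).

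For the lower bound, the Araki--Lieb inequality and monotonicity of the mutual information give
\[
\Ent(\rho_t)\ge\sum_j\Big(\Ent(\rho_t|_{D_j})-I_{\rho_t}(D_j:B_n\setminus D_j)\Big)-o(|B_n|).
\]
By the first part of Lemma \ref{lem:mixed}, the lower bound on $\ee\Ent(\rho_t|_{D_j})$ contained in \eqref{eq:tile} holds at all times $t\ge0$. We use the second part of that lemma, and let $n\to\infty$ and then $\ell\to\infty$. For every $t$ and $m\ge1$ this gives
\[
\liminf_{n\to\infty}\frac{\ee\Ent(\rho_t)}{|B_n|}\ge\frac{\Sigma(B_m)}{|B_m|}-\frac{Ct}m.
\]
Letting $m\to\infty$ at fixed $t$ completes the proof of (i).

For (iii), start from a uniformly random pure product state in $B_n$ and take $t=n$. Then $\rho_t$ is pure, so for $j<\ell\le n$,
\[
I_{\rho_t}(B_j:B_n\setminus B_\ell)=\Ent(\rho_t|_{B_j})+\Ent(\rho_t|_{B_\ell})-\Ent(\rho_t|_{B_\ell\setminus B_j}).
\]
By the Alicki--Fannes theorem \cite{AF}, the mutual information has a modulus of continuity in trace norm that depends only on the dimension of one of the two parts. It vanishes on product states. So \eqref{eq:main2} shows that the expectation of the left hand side tends to $0$ as $\ell\to\infty$, uniformly in $n\ge\ell$. Write $\Sigma_N$ for the value of $\Sigma$ on an interval of $N$ sites. Letting $n\to\infty$ and using subadditivity for the two components of $B_\ell\setminus B_j$, we get
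\begin{equation}\label{eq:corr}
\Sigma_{2j+1}+\Sigma_{2\ell+1}\le2\Sigma_{\ell-j}+o(1)\qquad\text{as }\ell\to\infty.
\end{equation}
By strong subadditivity, $\Sigma_N$ is concave in $N$. Hence $e_N=\Sigma_N-s_*N$ is nonnegative and nondecreasing. If its limit $e_\infty$ were finite, \eqref{eq:corr} would give $2s_*(2j+1)\le e_\infty$ for every $j$, which forces $s_*=0$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $k=2$, the Pauli matrices are $\sigma^1,\sigma^2,\sigma^3$, and $\omega$ is the tracial state. Monitoring $\sigma^a$ at rate $\gamma>0$ with efficiency $\eta\in(0,1]$ means taking a diffusive channel $\sqrt{\eta\gamma}\,\sigma^a$ and, if $\eta<1$, an unread channel $\sqrt{(1-\eta)\gamma}\,\sigma^a$. These dynamics are unital.

\subsection{Isotropic monitoring of an arbitrary Hamiltonian}\label{sec:iso}
In the first example no condition is placed on the interaction or on the initial state.

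\begin{prop}
Let the three Pauli matrices be monitored at rate $\gamma>0$ with efficiency $\eta>0$, and let $(h_Z)$ be arbitrary. Then {\obs} holds, and $\mu$ is the unique invariant measure on $\Z^d$. For each finite $X$ there are $C,\alpha>0$ such that, for $n,t\ge1$, $X\subset B_n\subset\Lambda$ and every initial law,
\[
W_1\big(\Law(\rho_t|_X),\mu|_X\big)\le C\,(t^{-\alpha}+n^{-\alpha}).
\]
\end{prop}

\begin{proof}
Each $\cJ_{x,a}^*$ is a nonzero multiple of $\{\sigma_x^a,\cdot\}$. These maps generate all products of Pauli matrices from $\Id$, so {\obs} holds.

The dissipator at $x$ is $4\gamma(E_x-\mathrm{id})$, where $E_x$ replaces the spin at $x$ by a maximally mixed one. We recall the usual entropy estimate for such noise. In a volume of $N$ sites, let $\Phi(\rho)=N\log2-\Ent(\rho)$. Strong subadditivity gives $\sum_x(\Ent(\rho)-\Ent(\tr_x\rho))\le\Ent(\rho)$, that is, $\sum_x(\Phi(\rho)-\Phi(E_x\rho))\ge\Phi(\rho)$. Since $\Phi$ is convex and unitarily invariant, $\Phi(\bar\rho_t)\le\e^{-4\gamma t}N\log2$. We apply this in $B_{b\ell}$ and use Pinsker's inequality and \eqref{eq:cone}. For every $\Lambda\supset B_{b\ell}$ and every $\rho\in\cD_\Lambda$,
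\[
\big\|(\e^{\ell\Lin_\Lambda}\rho-\omega)|_{B_\ell}\big\|_1\le C\e^{-\ell}+C\ell^{d/2}\e^{-2\gamma\ell}.
\]
By the semigroup property the same bound holds at all later times. For large $\ell$, every system with $\Lambda\supset B_{b\ell}$ and $t\ge2\ell$ is therefore $\ell$-equilibrated. By \eqref{eq:stat}, $\omega$ is also the only stationary state. Theorems \ref{thm:main} and \ref{thm:infinite} give the result.
\end{proof}

\begin{rmq}
All the constants in this example are locally uniform in $\gamma>0$. In a finite volume and at a finite time, the law of $\rho_t$ depends continuously on $\gamma$. Therefore $\mu$ depends continuously on $\gamma\in(0,\infty)$. In particular the mean purity or entropy of a finite region cannot jump at a measurement-induced transition.
\end{rmq}

\subsection{Ising model with one monitored component}
In the second example the measured operators commute, and observability is produced by the Hamiltonian
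\[
H_\Lambda=J\sum_{\{x,y\}\subset\Lambda,\ x\sim y}\sigma_x^3\sigma_y^3+\sum_{x\in\Lambda}(g_1\sigma_x^1+g_3\sigma_x^3),
\]
where $x\sim y$ means that $y$ is one of the $2d$ nearest neighbors of $x$.

\begin{prop}
Let $\sigma^3$ be monitored at rate $\gamma>0$ with efficiency $\eta>0$. Assume that $g_1\ne0$ and $g_3\notin\{0,\pm J,\dots,\pm2dJ\}$. Then {\obs} holds. For each finite $X\subset B_n$, every invariant measure $\nu_n$ of the trajectory in $B_n$ satisfies $W_1(\nu_n|_X,\mu|_X)\le Cn^{-\alpha}$, and Theorem \ref{thm:entropy}(ii) applies to $(\nu_n)_n$.
\end{prop}

\begin{proof}
For finite $U$, let $\mathcal M_U$ be the space of local operators that anticommute with $\sigma_x^3$ for $x\in U$ and commute with it for $x\notin U$. The local algebra is the direct sum of these spaces; let $\Pi_U$ be the corresponding projections. The map $(\cJ_x^*)^2$ is a nonzero multiple of $A\mapsto\frac12(A+\sigma_x^3A\sigma_x^3)$, so each $\Pi_U$ preserves the complex span $\cO_\C$ of $\cO$. Products of the $\sigma_x^3$ are obtained from $\Id$ by the maps $\cJ_x^*$, so $\mathcal M_\emptyset\subset\cO_\C$.

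Suppose that $\mathcal M_U\subset\cO_\C$, and let $U'=U\cup\{x\}$ with $x\notin U$. Let $D$ be a finite set disjoint from $U'$ that contains all the neighbors of $U'$ outside $U'$. In the eigenbasis of $\sigma^3$, put $E=|z\rangle\langle-z|\otimes|w\rangle\langle w|$ with $z\in\{\pm1\}^U$ and $w\in\{\pm1\}^D$. Then
\[
\Pi_{U'}\Lin^*(E\sigma_x^3)=2g_1E\sigma_x^2,
\]
so $E\sigma_x^2\in\cO_\C$. This operator is a combination, with nonzero coefficients, of $E\otimes|{+}\rangle\langle{-}|_x$ and $E\otimes|{-}\rangle\langle{+}|_x$. Both are eigenvectors of $\Pi_{U'}\Lin^*$, because the contribution of the field $g_1$ is removed by $\Pi_{U'}$. Their eigenvalues differ by
\[
4\ii\Big(g_3+J\sum_{y\in D,\ y\sim x}w_y\Big)\ne0.
\]
Both therefore belong to $\cO_\C$. Such operators span $\mathcal M_{U'}$, and {\obs} follows by induction.

If $\Lin_\Lambda\rho=0$, then $0=\tr(\rho\,\Lin_\Lambda\rho)=-\frac\gamma2\sum_x\|[\sigma_x^3,\rho]\|_2^2$, so $\rho$ is diagonal. It then commutes with $\sum_x\sigma_x^1$ and must be maximally mixed. Hence $\nu_n$ has maximally mixed mean, and $(B_n,\nu_n,n)$ is $n$-equilibrated.
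\end{proof}

\subsection{Ergodicity of the mean evolution is not enough}
Take $H_\Lambda=0$ and the diffusive channels $\ii\sqrt\gamma\,\sigma^a$, $a=1,2,3$. The Lindblad operator is that of Section \ref{sec:iso}, but now $\cO=\R\,\Id$. Each spin undergoes an independent random rotation. The tracial state is fixed and pure product states remain pure, so the conclusions of Theorems \ref{thm:main} and \ref{thm:infinite} fail. The limits in Theorem \ref{thm:entropy}(i) equal $\log2$, whereas the limit in (ii) is $0$ for random pure product states. Assumption {\obs} therefore cannot be omitted from any of the three theorems.

\end{document}
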